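\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Zero-free sums of squares of Cauchy kernels]{On the growth of zero-free sums of squares of Cauchy kernels}
\author{Claude}
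\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D30; Secondary 30D35, 34M10}
\keywords{Cauchy kernel, meromorphic function of infinite order, Keldysh's theorem, Schwarzian derivative, linear differential equation}

\begin{abstract}
Shemyakov (2026) asked whether a meromorphic function of infinite order of the form $\sum c_n(z-t_n)^{-2}$, with $\sum|c_n||t_n|^{-2}<\infty$, can have only finitely many zeros. We answer this affirmatively. There are such functions with no zeros at all, with arbitrarily rapid growth, and with $\sum_{|t_n|\le r}|c_n|=r+O(1)$. The last property is optimal: an infinite sum with $\sum_{|t_n|\le r}|c_n|=o(r)$ has infinitely many zeros, whatever its order. We also show that if $Q$ is any transcendental entire function of order less than one, then $1/g^2$ is a zero-free example for almost every solution of $g''+Qg=0$, and that any finite set of zeros can be prescribed.
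\end{abstract}

\maketitle

\section{Introduction}

The zeros of a sum of Cauchy kernels $\sum c_n/(z-t_n)$ are a classical subject in value distribution theory. For real $c_n$ they are the equilibrium points of a planar system of charges. Keldysh \cite{Ke54} proved in 1954 that an infinite sum of this kind has infinitely many zeros if it is of finite order, $\sum|c_n|<\infty$, and $\sum c_n\neq0$; see \cite[Chapter 5]{GO08}. Further conditions that force zeros were found by Clunie, Eremenko, and Rossi \cite{CER93}, by Eremenko, Langley, and Rossi \cite{ELR94}, and by Langley and Rossi \cite{LR04}.

We are concerned with sums of squares of these kernels. Let $\MK$ be the class of meromorphic functions
\begin{equation}\label{class K}
 f(z)=\sum_n\frac{c_n}{(z-t_n)^2},\qquad \sum_n\frac{|c_n|}{|t_n|^2}<\infty,
\end{equation}
where the $c_n$ are nonzero complex numbers and the $t_n$ are distinct nonzero complex numbers without a finite accumulation point. Finite sums are allowed. We measure the number of poles and their \emph{mass} by
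\[
 n_f(r)=\#\{n:|t_n|\le r\},\qquad \mu_f(r)=\sum_{|t_n|\le r}|c_n|.
\]
An infinite sum in $\MK$ need not vanish anywhere, as one sees from
\begin{equation}\label{cos example}
 \frac{\pi^2}{\cos^2\pi z}=\sum_{n\in\Z}\frac{1}{(z-n-1/2)^2}.
\end{equation}
This function has order one and mass $2r+O(1)$.

Baranov and Shemyakov \cite{BS25} obtained an analogue of Keldysh's theorem for $\MK$, and related its zero-free members to second order differential equations with polynomial coefficients. Shemyakov \cite{Sh26} then developed the theory of functions of finite order in $\MK$ with finitely many zeros. That theory rests on the asymptotic integration of equations with rational coefficients. In infinite order the coefficient is transcendental, and the existence of examples was left open.

\begin{question}[{\cite[Question 6.1]{Sh26}}]
Is there a function of infinite order in $\MK$ with only finitely many zeros?
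\end{question}

We show that there is, and that the absence of zeros puts no restriction at all on the growth of $n_f$. It does restrict the mass, which cannot be $o(r)$ when there are infinitely many poles.

\subsection{The differential equation}\label{subsec: ode}
The link with differential equations, used also in \cite{BS25,Sh26}, is the following. Let $Q$ be entire and let $g\not\equiv0$ solve
\begin{equation}\label{ode}
 g''+Qg=0.
\end{equation}
At a zero $t$ of $g$ we have $g'(t)\ne0$ and $g''(t)=0$, so that
\begin{equation}\label{principal part}
 \frac1{g(z)^2}=\frac{g'(t)^{-2}}{(z-t)^2}+O(1),\qquad z\to t.
\end{equation}
Thus $1/g^2$ has no zeros, and its principal parts have the required shape. What has to be decided is whether their sum converges in the sense of \eqref{class K}, and whether it represents $1/g^2$.

For a nonconstant meromorphic function $F$, the Schwarzian derivative is
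\[
 S_F=\frac{F'''}{F'}-\frac32\Bigl(\frac{F''}{F'}\Bigr)^2.
\]
It does not change when $F$ is followed by a M\"obius transformation. Its poles are the \emph{multiple points} of $F$, meaning the zeros of $F'$ and the multiple poles of $F$. On a simply connected domain without multiple points, $F$ is a quotient of two solutions of \eqref{ode} with Wronskian $1$, where $Q=S_F/2$. Conversely, each quotient of independent solutions of \eqref{ode} has Schwarzian derivative $2Q$. See \cite[Chapter 6]{La93} for these facts.

\subsection{Statement of the results}
We begin with a theorem of Keldysh type in which the order of $f$ plays no role.

\begin{theorem}\label{lower bound}
If $f\in\MK$ has infinitely many poles and $\mu_f(r)=o(r)$, then $f$ has infinitely many zeros.
\end{theorem}

The hypothesis on the mass holds in particular when $\sum|c_n|/|t_n|<\infty$. Our main result answers the question above and shows that $o(r)$ cannot be replaced by $O(r)$.

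\begin{theorem}\label{main theorem}
Let $\psi:[1,\infty)\to[1,\infty)$ be any non-decreasing function. There exists $f\in\MK$ such that
\begin{enumerate}
 \item $f$ has no zeros in $\C$;
 \item $n_f(r)\ge\psi(r)$ for all $r\ge3$;
 \item $\mu_f(r)=r+O(1)$.
\end{enumerate}
\end{theorem}

For $\psi(r)=\e^r$ the function $f$ has infinite order, although its mass grows no faster than that of \eqref{cos example}. The proof uses a specially built lacunary coefficient $Q$. For slowly growing coefficients no construction is needed, because the expansion \eqref{class K} is then the typical behavior.

\begin{theorem}\label{generic theorem}
Let $F$ be a nonconstant meromorphic function in $\C$ with finitely many multiple points, and suppose that
\begin{equation}\label{convergence class}
 \int^{\infty}\log^+\max_{|z|=r}|S_F(z)|\,\frac{\dif r}{r^2}<\infty.
\end{equation}
Then $F'/(F-a)^2\in\MK$ for almost every $a\in\C$.
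\end{theorem}

If $F=g_1/g_2$ with $g_1'g_2-g_1g_2'=1$, then $F'/(F-a)^2=(g_1-ag_2)^{-2}$. So for every entire $Q$ of order less than one, $1/g^2\in\MK$ for almost every solution $g$ of \eqref{ode}. This can fail for $Q$ of exponential type; see Remark \ref{exponential type}. The theorem also lets us prescribe the zeros.

\begin{corollary}\label{prescribed zeros}
For every polynomial $P\not\equiv0$ there is a function of infinite order in $\MK$ whose zeros, with multiplicities, are exactly those of $P$.
\end{corollary}

\subsection{Outline of the paper}
Section \ref{sec: lower bound} contains the proof of Theorem \ref{lower bound}. In Section \ref{sec: Bessel} we study the effect of adding a monomial of high degree to $Q$. The solution barely changes inside a given circle, while outside it acquires a great many zeros whose total mass does not grow with the degree. Repeating this step gives Theorem \ref{main theorem} in Section \ref{sec: construction}. Theorem \ref{generic theorem} and its corollary are proved by a different method in Section \ref{sec: generic}.

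\subsection{Notations}
Both $A\ll B$ and $A=O(B)$ stand for $|A|\le CB$ with a constant $C$, and $A\asymp B$ stands for $A\ll B\ll A$. Area measure is $\dif A$, and the spherical derivative is $F^{\#}=|F'|/(1+|F|^2)$. Powers $\xi^\alpha$ are principal values. If an entire function $h$ has no zeros on $|z|=r$ and only simple zeros in $|z|<r$, we put
\[
 n(h,r)=\sum_{\substack{h(t)=0\\|t|<r}}1,\qquad
 \mu(h,r)=\sum_{\substack{h(t)=0\\|t|<r}}\frac1{|h'(t)|^2},\qquad
 L(h,r)=\int_{|z|=r}\frac{|\dif z|}{|h(z)|^2}.
\]
By Rouch\'e's theorem and Cauchy's estimates, these three quantities remain defined and vary continuously under perturbations of $h$ that are uniformly small on $|z|\le r$.

\section{A lower bound for the mass}\label{sec: lower bound}

The function \eqref{class K} is the derivative of
\begin{equation}\label{primitive}
 T(z)=\sum_n c_n\Bigl(\frac1{t_n-z}-\frac1{t_n}\Bigr).
\end{equation}
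We will see that $T$ has two asymptotic values if $f$ has finitely many zeros, and that this requires mass. The first step is a standard covering argument.

\begin{lemma}\label{two values}
A transcendental meromorphic function $F$ with finitely many multiple points has at least two distinct asymptotic values in $\widehat\C$.
\end{lemma}

\begin{proof}
Suppose that $F$ has no asymptotic value other than $a\in\widehat\C$. Let $V$ be the finite set of critical values different from $a$, and let $X=\widehat\C\setminus(V\cup\{a\})$. Then $F:F^{-1}(X)\to X$ is a covering map \cite[Chapter XI]{Ne70}. The set $F^{-1}(X)$ is the complement of a discrete set, so it is connected, and $\pi_1(X)$ acts transitively on a fiber.

The group $\pi_1(X)$ is generated by finitely many simple loops, one around each $v\in V$. A lift of a short segment ending at $v$ cannot tend to infinity, since $v$ is not an asymptotic value. It therefore ends at a $v$-point of $F$. Consequently the cycles of the loop around $v$ correspond to the $v$-points, with lengths equal to the multiplicities. Each generator thus moves only finitely many points of the fiber. By transitivity the fibers are finite, which contradicts Picard's theorem.
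\end{proof}

The second step uses the following known inequality. There is an absolute constant $K$ such that, for every finite sum $C(z)=\sum c_n/(t_n-z)$ and every continuum $E$ avoiding the $t_n$,
\begin{equation}\label{capacity}
 \diam E\cdot\min_{z\in E}|C(z)|\le K\sum|c_n|.
\end{equation}
It combines three facts about analytic capacity $\gamma$ and its positive version $\gamma_+$. First, $\gamma(E)\ge\frac14\diam E$ for continua. Second, $\gamma(E)\ll\gamma_+(E)$ by Tolsa's theorem \cite{To03}. Third, the set where the maximal Cauchy transform of a complex measure $\nu$ exceeds $\lambda$ has $\gamma_+$-capacity $O(\|\nu\|/\lambda)$; see \cite[Chapter 4]{To14}.

\begin{proof}[Proof of Theorem \ref{lower bound}]
Assume that $f$ has finitely many zeros. The function $T$ in \eqref{primitive} is transcendental and its poles are simple. By Lemma \ref{two values}, it has distinct limits in $\widehat\C$ along two curves tending to infinity. After small deformations, these curves avoid the poles.

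For large $r$ write $T=C_r+G_r$, where $C_r(z)=\sum_{|t_n|\le4r}c_n/(t_n-z)$. On $|z|\le2r$ the function $G_r$ is holomorphic, and
\[
 |G_r'(z)|\le4\sum_{|t_n|>4r}\frac{|c_n|}{|t_n|^2}\le8\int_{4r}^\infty\frac{\mu_f(x)}{x^3}\dif x=o(1/r).
\]
Each curve contains an arc in $r\le|z|\le2r$ of diameter at least $r$. By \eqref{capacity}, there are points $z_1$ and $z_2$, one on each arc, with $|C_r(z_i)|\le K\mu_f(4r)/r=o(1)$. It follows that $T(z_1)-T(z_2)\to0$ as $r\to\infty$. This is impossible, because the two limits are different.
\end{proof}

\section{The Bessel perturbation}\label{sec: Bessel}

Let $J_0$ be the Bessel function of order zero, and put
\[
 U(\xi)=\sqrt{\pi\xi/2}\,J_0(\xi),\qquad \Omega=\{\xi:|\xi|\ge1,\ \Re\xi\ge0\}.
\]
We recall some classical facts from \cite[Chapters VII and XV]{Wa44}. The function $J_0$ is even and entire, and its zeros are real and simple. We denote the positive ones by $\lambda_1<\lambda_2<\dotsb$, where $\lambda_1>2$. On $\Omega$ we have
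\begin{equation}\label{Bessel}
 U''+\Bigl(1+\frac1{4\xi^2}\Bigr)U=0,\qquad U(\xi)=\cos\Bigl(\xi-\frac\pi4\Bigr)+O\Bigl(\frac{\e^{|\Im\xi|}}{|\xi|}\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{Bessel zeros}
 \lambda_m=\pi(m-1/4)+O(1/m),\qquad 0\ne|U'(\lambda_m)|=1+O(1/m).
\end{equation}
These formulas for large $\xi$, together with compactness for bounded $\xi$, give
\begin{equation}\label{Bessel size}
 |U(\xi)|\asymp\e^{|\Im\xi|}\min\Bigl(1,\min_m|\xi-\lambda_m|\Bigr),\qquad\xi\in\Omega.
\end{equation}

Let $\rho_k=\pi(k+1/4)$, and let $\Gamma_k$ be the semicircle $\{\xi\in\Omega:|\xi|=\rho_k\}$. For large $k$ it has distance at least $1$ from every $\lambda_m$, and
\begin{equation}\label{Bessel integral}
 \lim_{k\to\infty}\int_{\Gamma_k}\frac{|\dif\xi|}{|U(\xi)|^2}=\int_{-\infty}^{\infty}\frac{\dif y}{\cosh^2y}=2.
\end{equation}
To see this, write $\xi=\rho_k\e^{\I y/\rho_k}$ with $|y|\le\pi\rho_k/2$. For fixed $y$ we have $|U(\xi)|\to\cosh y$ by \eqref{Bessel}. By \eqref{Bessel size} the integrand is $O(\e^{-4|y|/\pi})$, so dominated convergence applies.

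\medskip

Throughout the rest of this section we fix a polynomial $Q$, a solution $g$ of \eqref{ode}, and a radius $R\ge1$ such that $g$ has no zeros on $|z|=R$. Implied constants may depend on these data, but on nothing else. For a large integer $N$ we set
\begin{equation}\label{perturbation}
 \widetilde Q(z)=Q(z)+\frac{N^2z^{2N-2}}{R^{2N}},
\end{equation}
and we let $\tilde g$ be the solution of $\tilde g''+\widetilde Q\tilde g=0$ with $\tilde g(0)=g(0)$ and $\tilde g'(0)=g'(0)$. The next two lemmas describe $\tilde g$ in the whole plane.

\begin{lemma}\label{inner}
Uniformly for $|z|\le2^{1/N}R$,
\[
 \tilde g(z)=g(z)J_0\bigl((z/R)^N\bigr)+O(1/N).
\]
\end{lemma}

\begin{proof}
Put $R_*=2^{1/N}R$ and $J(z)=J_0((z/R)^N)$. Bessel's equation becomes
\[
 J''+\frac{J'}{z}+\frac{N^2z^{2N-2}}{R^{2N}}J=0.
\]
Hence $w=\tilde g-gJ$ satisfies $w(0)=w'(0)=0$ and
\[
 w''+\widetilde Qw=\Bigl(\frac gz-2g'\Bigr)J'\ll N(|z|/R)^{2N-2},\qquad|z|\le R_*.
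\]
Here we used $J_0'(\xi)\ll|\xi|$ for $|\xi|\le2$. Note also that
\begin{equation}\label{beta integral}
 \int_0^{R_*}(R_*-x)(x/R)^{2N-2}\dif x=\frac{4R^2}{2N(2N-1)}.
\end{equation}
Integrating twice along a ray, we obtain for $0\le r\le R_*$
\[
 |w(r\e^{\I\theta})|\le O(1/N)+\int_0^r(R_*-x)\,|\widetilde Q(x\e^{\I\theta})|\,|w(x\e^{\I\theta})|\dif x.
\]
By \eqref{beta integral} again, $\int_0^{R_*}(R_*-x)|\widetilde Q(x\e^{\I\theta})|\dif x\ll1$. Gronwall's inequality now gives $w\ll1/N$.
\end{proof}

The region $|z|\ge R$ is the union of the $2N$ sets $\{R\omega\xi^{1/N}:\xi\in\Omega\}$, where $\omega^{2N}=1$. They overlap only along the rays $\Re\xi=0$. For each such $\omega$ we define $U_\omega$ on $|\arg\xi|<\pi$ by
\begin{equation}\label{definition U}
 \tilde g\bigl(R\omega\xi^{1/N}\bigr)=\sqrt{2/\pi}\,g(R\omega)\,\xi^{\frac1{2N}-\frac12}\,U_\omega(\xi).
\end{equation}

\begin{lemma}\label{outer}
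Uniformly in $\omega$ and $\xi\in\Omega$,
\[
 |U_\omega(\xi)-U(\xi)|+|U_\omega'(\xi)-U'(\xi)|\ll\frac{\e^{|\Im\xi|}}{N}.
\]
\end{lemma}

\begin{proof}
Write $z=z(\xi)=R\omega\xi^{1/N}$ and $v=U_\omega-U$. Suppose first that $1/2\le|\xi|\le2$ and $|\arg\xi|<\pi$. Then $(z/R)^N=\pm\xi$, and both $g(z)/g(R\omega)$ and $\xi^{1/(2N)}$ are $1+O(1/N)$. Lemma \ref{inner} gives $v\ll1/N$ in this region. By Cauchy's estimates, the assertion holds on the part of $\Omega$ where $|\xi|=1$.

Up to a constant factor, $U_\omega$ is the Liouville transform $\tilde g(z(\xi))/\sqrt{z'(\xi)}$. It therefore satisfies $U_\omega''+\bigl(z'^2\widetilde Q(z)+\frac12S_z\bigr)U_\omega=0$. Since $z'=z/(N\xi)$ and $S_z=(1-N^{-2})/(2\xi^2)$, this reads
\[
 U_\omega''+\Bigl(1+\frac{1/4+p(\xi)}{\xi^2}\Bigr)U_\omega=0,\qquad p(\xi)=\frac{z^2Q(z)-1/4}{N^2}.
\]
Once $N$ is large in terms of the degree of $Q$, we have $p(\xi)\ll N^{-2}|\xi|^{1/2}$ on $\Omega$. Subtracting the equation in \eqref{Bessel} gives
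\[
 v''+v=-\xi^{-2}\bigl((1/4+p)v+pU\bigr).
\]

We solve this by variation of constants along the ray $\xi=\rho\e^{\I\theta}$, $\rho\ge1$, where $|\theta|\le\pi/2$. If $\eta$ lies on this ray and $|\eta|\le|\xi|$, then $\sin(\xi-\eta)$ and $\cos(\xi-\eta)$ have modulus at most $\e^{|\Im\xi|-|\Im\eta|}$. Using $U\ll\e^{|\Im\xi|}$, we find that $V(\rho)=\e^{-|\Im\xi|}(|v(\xi)|+|v'(\xi)|)$ satisfies
\[
 V(\rho)\ll\frac1N+\int_1^\rho\frac{V(x)+N^{-2}}{x^{3/2}}\dif x.
\]
Gronwall's inequality gives $V(\rho)\ll1/N$ for all $\rho\ge1$.
\end{proof}

We can now compute the effect of the perturbation on $n$, $\mu$, and $L$. The essential point is that $L$ is asymptotically conserved, so that the step can be repeated without loss.

\begin{proposition}\label{step}
Fix $R'>R$ and write $L=L(g,R)$. As $N\to\infty$, the following hold.
\begin{enumerate}
 \item We have $\widetilde Q\to Q$ and $\tilde g\to g$ locally uniformly in $|z|<R$. For large $N$, the function $\tilde g$ has no zeros on $|z|=R$, and
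 \[
 n(\tilde g,R)=n(g,R),\qquad\mu(\tilde g,R)=\mu(g,R)+o(1),\qquad L(\tilde g,R)<2L.
 \]
 \item There are radii $r_N\to R'$ such that $\tilde g$ has no zeros on $|z|=r_N$, and
 \[
 n(\tilde g,r_N)\to\infty,\qquad\mu(\tilde g,r_N)\to\mu(g,R)+\frac{L}{2\pi}(R'-R),\qquad L(\tilde g,r_N)\to L.
 \]
\end{enumerate}
\end{proposition}

\begin{proof}
For $|\xi|\le1$ we have $|J_0(\xi)|\ge1-\sum_{m\ge1}4^{-m}(m!)^{-2}>0.73$. By Lemma \ref{inner}, the quotient $\tilde g(z)/J_0((z/R)^N)$ tends to $g$ uniformly on $|z|\le R$. The denominator tends to $1$ locally uniformly in $|z|<R$. Since $0.73^{-2}<2$, part (1) follows from Rouch\'e's theorem.

For part (2), let $k=k(N)$ be the largest integer with $\rho_k\le(R'/R)^N$, and set $r_N=R\rho_k^{1/N}$. Then $k\to\infty$ and $r_N\to R'$. We will twice use the convergence of the Riemann sums
\begin{equation}\label{Riemann sum}
 \frac{\pi R}{N}\sum_{\omega^{2N}=1}\frac1{|g(R\omega)|^2}\longrightarrow L.
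\end{equation}

By \eqref{Bessel size} and Lemma \ref{outer}, we have $U_\omega=(1+O(1/N))U$ on $\Gamma_k$. Thus $\tilde g$ has no zeros on $|z|=r_N$. Since $|\dif z|=(R/N)|\xi|^{1/N-1}|\dif\xi|$, formula \eqref{definition U} gives
\[
 L(\tilde g,r_N)=\frac{\pi R}{2N}\sum_{\omega}\frac1{|g(R\omega)|^2}\int_{\Gamma_k}\frac{|\dif\xi|}{|U_\omega(\xi)|^2}.
\]
This tends to $L$ by \eqref{Bessel integral} and \eqref{Riemann sum}.

Next we locate the zeros. By \eqref{Bessel size} and Lemma \ref{outer}, there is a constant $C$ such that, for large $N$, we have $|U_\omega-U|<|U|$ at every point of $\Omega$ whose distance from the $\lambda_m$ is at least $C/N$. By Rouch\'e's theorem, the zeros of $U_\omega$ in $\Omega$ consist of one point $\xi_{\omega,m}=\lambda_m+O(1/N)$ for each $m\ge1$. As $U''$ is bounded near the real axis, we also have $U_\omega'(\xi_{\omega,m})=U'(\lambda_m)+O(1/N)$. Both estimates are uniform in $\omega$ and $m$.

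The zeros of $\tilde g$ in $R<|z|<r_N$ are therefore the $2Nk$ points $t_{\omega,m}=R\omega\xi_{\omega,m}^{1/N}$ with $m\le k$. In particular $n(\tilde g,r_N)\to\infty$. Differentiating \eqref{definition U} at these points gives
\[
 \frac1{|\tilde g'(t_{\omega,m})|^2}=\bigl(1+O(1/N)\bigr)\frac{\pi R^2}{2N^2|g(R\omega)|^2}\cdot\frac{\lambda_m^{1/N-1}}{|U'(\lambda_m)|^2}.
\]
By \eqref{Bessel zeros},
\[
 \sum_{m\le k}\frac{\lambda_m^{1/N-1}}{|U'(\lambda_m)|^2}=\sum_{m\le k}(\pi m)^{1/N-1}+O(1)=\frac N\pi\bigl(\rho_k^{1/N}-1\bigr)+O(1).
\]
Summing over $\omega$ with \eqref{Riemann sum}, we conclude that
\[
 \mu(\tilde g,r_N)-\mu(\tilde g,R)=\bigl(1+o(1)\bigr)\frac{LR}{2N}\Bigl(\frac N\pi\cdot\frac{r_N-R}{R}+O(1)\Bigr)\longrightarrow\frac L{2\pi}(R'-R).
\]
Together with part (1), this proves part (2).
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{sec: construction}

\subsection{The setup}
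We define inductively polynomials $Q_j$, solutions $g_j$ of $g_j''+Q_jg_j=0$, radii $R_j\in(j-1/4,j+1/4)$ such that $g_j$ has no zeros on $|z|=R_j$, and tolerances $\eps_j>0$. We abbreviate
\[
 n_j=n(g_j,R_j),\qquad\mu_j=\mu(g_j,R_j),\qquad L_j=L(g_j,R_j).
\]
An entire function $h$ will be called \emph{$j$-admissible} if it has no zeros on $|z|=R_j$, has only simple zeros in $|z|<R_j$, and satisfies
\begin{equation}\label{admissible}
 n(h,R_j)=n_j,\qquad|\mu(h,R_j)-\mu_j|<1,\qquad L(h,R_j)<2L_j.
\end{equation}
This property is stable under perturbations that are small enough on $|z|\le R_j$.

We start from $Q_1=0$, $g_1=1$, $R_1=1$, and $\eps_0=1$, so that $L_1=2\pi$. Suppose that $Q_j$, $g_j$, $R_j$, and $\eps_{j-1}$ have been chosen. Apply Proposition \ref{step} to $(Q_j,g_j,R_j)$ with $R'=j+1$, and put
\[
 (Q_{j+1},g_{j+1},R_{j+1})=(\widetilde Q,\tilde g,r_N).
\]
We take $N=N_j$ so large that $|R_{j+1}-(j+1)|<1/4$, that $g_{j+1}$ is $j$-admissible, and that
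\begin{gather}
 n_{j+1}\ge\psi(j+3),\qquad|L_{j+1}-L_j|<2^{-j},\label{induction n L}\\
 \Bigl|\mu_{j+1}-\mu_j-\frac{L_j}{2\pi}(R_{j+1}-R_j)\Bigr|<2^{-j}.\label{induction mu}
\end{gather}
For $j\ge2$ we also require
\begin{equation}\label{induction close}
 |g_{j+1}-g_j|+|Q_{j+1}-Q_j|<\eps_{j-1}\quad\text{on }|z|\le R_{j-1}.
\end{equation}
The proposition guarantees all of this for large $N$. Finally, we choose $0<\eps_j\le\eps_{j-1}/2$ such that every entire $h$ with $|h-g_{j+1}|\le2\eps_j$ on $|z|\le R_j$ is $j$-admissible.

\subsection{The limit function and its zeros}
By \eqref{induction close}, the sequences $Q_j$ and $g_j$ converge locally uniformly to entire functions
\[
 Q(z)=\sum_{j\ge1}\frac{N_j^2z^{2N_j-2}}{R_j^{2N_j}}\qquad\text{and}\qquad g(z),
\]
with $g''+Qg=0$ and $g(0)=1$. On $|z|\le R_j$ we have $|g-g_{j+1}|\le\sum_{i\ge j}\eps_i\le2\eps_j$. Hence $g$ is $j$-admissible for every $j$.

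Let $t_n$ be the zeros of $g$, and put $c_n=g'(t_n)^{-2}$. Given $r\ge3$, choose $j\ge2$ with $R_j\le r<R_{j+1}$. By \eqref{admissible} and \eqref{induction n L},
\begin{equation}\label{many poles}
 \#\{n:|t_n|\le r\}\ge n_j\ge\psi(j+2)\ge\psi(r).
\end{equation}
Also by \eqref{induction n L}, we have $L_j=L_\infty+O(2^{-j})$ for some $L_\infty\ge2\pi-1$. Summing \eqref{induction mu} gives $\mu_j=L_\infty R_j/(2\pi)+O(1)$. The gaps between the $R_j$ are bounded and the mass is monotone in $r$, so \eqref{admissible} yields
\begin{equation}\label{linear mass}
 \sum_{|t_n|\le r}|c_n|=\frac{L_\infty}{2\pi}r+O(1).
\end{equation}
In particular, $\sum|c_n||t_n|^{-2}$ converges.

\subsection{The expansion and conclusion of the proof}
Fix $z$ with $g(z)\ne0$. For $R_j>|z|$, the residue theorem and \eqref{principal part} give
\[
 \frac1{g(z)^2}-\sum_{|t_n|<R_j}\frac{c_n}{(z-t_n)^2}=\frac1{2\pi\I}\int_{|w|=R_j}\frac{\dif w}{g(w)^2(w-z)}.
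\]
By \eqref{admissible}, the right-hand side has modulus at most $L_j/(\pi(R_j-|z|))$, which tends to $0$. Thus $1/g^2\in\MK$. The function $f=2\pi/(L_\infty g^2)$ has no zeros because $g$ is entire, and it has the other two required properties by \eqref{many poles} and \eqref{linear mass}. \qed

\section{Coefficients of slow growth}\label{sec: generic}

\subsection{An estimate for the spherical derivative}
Theorem \ref{generic theorem} requires no asymptotic integration. It is replaced by the following inequality, whose proof is a form of Hille's Green transform \cite{Hi76}. Related results on curves, in terms of Ahlfors' real Schwarzian derivative, are due to Chuaqui and Gevirtz \cite{CG04}.

\begin{lemma}\label{segment}
Let $I$ be a segment containing no multiple point of the meromorphic function $F$. Suppose that $I$ is horizontal and $\Re S_F\le0$ on $I$, or that $I$ is vertical and $\Re S_F\ge0$ on $I$. Then $\int_IF^{\#}\,|\dif z|\le\pi$.
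\end{lemma}

\begin{proof}
The substitution $z\mapsto\I z$ reduces the second case to the first. Near $I$ write $F=g_1/g_2$ as in Subsection \ref{subsec: ode}, with $Q=S_F/2$, and let $\mathbf g=(g_1,g_2)$. As the Wronskian is $1$, we have
\[
 F^{\#}=\frac1{\|\mathbf g\|^2},\qquad\|\mathbf g\|^2\|\mathbf g'\|^2=1+|\langle\mathbf g',\mathbf g\rangle|^2.
\]
Along $I$, the function $W=\Re\langle\mathbf g',\mathbf g\rangle$ satisfies
\[
 \frac{\dif W}{\dif x}=\|\mathbf g'\|^2-(\Re Q)\|\mathbf g\|^2\ge\|\mathbf g'\|^2\ge(1+W^2)F^{\#}.
\]
So the integral is at most the increment of $\arctan W$, which is at most $\pi$.
\end{proof}

\begin{lemma}\label{area}
Under the hypotheses of Theorem \ref{generic theorem},
\[
 \iint_{\C}\frac{F^{\#}(z)}{1+|z|^2}\dif A(z)<\infty.
\]
\end{lemma}

\begin{proof}
Write $S_F=E/D$ with $E$ entire and $D$ a polynomial, and let $H(r)=2+\max_{|z|\le r}(|E|+|D|)$. By \eqref{convergence class}, we have $\int_1^\infty r^{-2}\log H(r)\dif r<\infty$. Neither this property nor the conclusion is affected by a translation of $z$. By a dyadic decomposition, it suffices to show that
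\begin{equation}\label{square}
 \iint_{[-r,r]^2}F^{\#}\dif A\ll r\log H(8r),\qquad r\ge1.
\end{equation}

Off the zeros of $D$, the sign of $\Re S_F(x+\I y)$ is that of
\[
 h(x,y)=\tfrac12\bigl(E(x+\I y)D^*(x-\I y)+E^*(x-\I y)D(x+\I y)\bigr),
\]
where $E^*(z)=\overline{E(\bar z)}$ and likewise for $D^*$. If $h\equiv0$, then \eqref{square} follows directly from Lemma \ref{segment}. Otherwise we translate so that $h(0,0)\ne0$. The function $h$ is entire on $\C^2$, and it is bounded by $B=H(8r)^2$ for $|x|,|y|\le4r$.

For $y\in[-r,r]$, Jensen's formula bounds the number of zeros of $h(\cdot,y)$ in $[-r,r]$ by $\Phi(y)=\log(B/|h(0,y)|)$. We claim that
\begin{equation}\label{Jensen average}
 \int_{-r}^r\Phi(y)\dif y\ll r\Phi(0).
\end{equation}
In the disc $|y|<4r$, the Poisson--Jensen formula expresses $\Phi$ as a nonnegative harmonic function plus a sum of Green functions $G(y,y_i)$. It is enough to check \eqref{Jensen average} for each term. For the harmonic term, and for the terms with $|y_i|>2r$, it follows from Harnack's inequality in $|y|<2r$. If $|y_i|\le2r$, then $\int_{-r}^rG(y,y_i)\dif y\ll r$ while $G(0,y_i)\ge\log2$. This proves the claim.

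For almost every $y$, the horizontal section at height $y$ of $\{\Re S_F<0\}\cap[-r,r]^2$ consists of at most $\Phi(y)+1$ intervals. By Lemma \ref{segment} and \eqref{Jensen average}, this set contributes $O(r\log B)$ to \eqref{square}. The set $\{\Re S_F>0\}$ is treated in the same way with vertical sections. The remaining set has area zero.
\end{proof}

\subsection{Proof of Theorem \ref{generic theorem}}
Let $\dif\sigma(a)=(1+|a|^2)^{-2}\dif A(a)$. By the change of variables formula and Lemma \ref{area},
\[
 \iint_{\C}\sum_{F(t)=a}\frac1{F^{\#}(t)(1+|t|^2)}\dif\sigma(a)=\iint_{\C}\frac{F^{\#}(z)}{1+|z|^2}\dif A(z)<\infty.
\]
Hence, for almost every $a$, the $a$-points $t_n$ of $F$ are simple and nonzero, and the numbers $c_n=1/F'(t_n)$ satisfy $\sum|c_n||t_n|^{-2}<\infty$. For such $a$, define $T$ by \eqref{primitive}. Then
\[
 \Delta=\frac1{a-F}-T
\]
is entire. We show that it is constant.

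For $t\neq0$ we have
\[
 \frac1{r^3}\iint_{|z|\le r}\Bigl|\frac1{t-z}-\frac1t\Bigr|\dif A(z)\ll\frac{1}{|t|^2}\min\Bigl(1,\frac{|t|}r\Bigr),
\]
so $\iint_{|z|\le r}|T|\dif A=o(r^3)$ by dominated convergence. Furthermore, $\iint|w-a|^{-1}\dif\sigma(a)$ is bounded uniformly in $w$, whence
\[
 \iint_{\C}\biggl(\sum_{k\ge1}2^{-3k}\iint_{|z|\le2^k}\frac{\dif A(z)}{|F(z)-a|}\biggr)\dif\sigma(a)<\infty.
\]
After discarding another null set of values $a$, we conclude that $\iint_{|z|\le r}|\Delta|\dif A=o(r^3)$ along $r=2^k$. By Cauchy's estimates, $\Delta$ is constant. Differentiation gives $F'/(F-a)^2=\sum c_n(z-t_n)^{-2}$. \qed

\begin{remark}\label{exponential type}
Condition \eqref{convergence class} cannot be weakened to $\log^+\max_{|z|=r}|S_F|\ll r$. The function $F(z)=\exp(\e^z)$ has no multiple points, and $S_F=-(1+\e^{2z})/2$. For $a=\e^b$, its $a$-points are the solutions of $\e^t=b+2\pi\I k$ with $k\in\Z$. For large $|k|$, these solutions have $|F'(t)|\asymp|k|$ and $\sum|t|^{-2}\asymp1/\log|k|$. Since $\sum1/(k\log k)$ diverges, $F'/(F-a)^2\notin\MK$. For $a=0$ this function is entire and nonzero. So no value of $a$ gives a member of $\MK$.
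\end{remark}

\subsection{Prescribing the zeros}
\begin{proof}[Proof of Corollary \ref{prescribed zeros}]
Let $F_0$ be a primitive of $P$, and put
\[
 Q_0=\tfrac12S_{F_0},\qquad Q(z)=Q_0(z)+P(z)\cos\sqrt z.
\]
Let $z_0$ be a zero of $P$ of order $m$. Near $z_0$, the equation $g''+Q_0g=0$ has the solutions $P^{-1/2}$ and $(F_0-F_0(z_0))P^{-1/2}$. These are Frobenius series without logarithms, with exponents $-m/2$ and $m/2+1$. Writing $(z-z_0)^2Q_0=\sum q_i(z-z_0)^i$, the recursion for the smaller exponent is
\[
 k(k-m-1)a_k=-\sum_{i=1}^kq_ia_{k-i}.
\]
The absence of a logarithm is thus a condition on $q_1,\dots,q_{m+1}$ alone. Passing from $Q_0$ to $Q$ changes only the $q_i$ with $i\ge m+2$, so $g''+Qg=0$ also has two solutions of this form.

It follows that a quotient of two independent solutions of $g''+Qg=0$ continues meromorphically through $z_0$, with local degree $m+1$ there. By the monodromy theorem it defines a meromorphic function $F$ in $\C$. We have $S_F=2Q$, and the multiple points of $F$ are the zeros of $P$.

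Since $\log^+\max_{|z|=r}|Q|\ll\sqrt r$ for large $r$, Theorem \ref{generic theorem} provides a non-critical value $a$ with $f=F'/(F-a)^2\in\MK$. This $f$ is the derivative of $1/(a-F)$, which has simple poles and the same local degrees as $F$. Hence $f$ has exactly the zeros of $P$, with the same multiplicities.

Finally, $2Q=f''/f-\frac32(f'/f)^2$. If $f$ had finite order, the lemma on the logarithmic derivative \cite[Chapter 3]{GO08} would give $m(r,Q)=O(\log r)$ for Nevanlinna's proximity function. As $Q$ has finitely many poles, it would be rational. It is not, so $f$ has infinite order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS25} A.~Baranov and V.~Shemyakov, \emph{Zeros of meromorphic functions of the form $\sum_n c_n/(z-t_n)^2$}, preprint, 2025.

\bibitem{CG04} M.~Chuaqui and J.~Gevirtz, \emph{Simple curves in $\mathbb R^n$ and Ahlfors' Schwarzian derivative}, Proc. Amer. Math. Soc. \textbf{132} (2004), 223--230.

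\bibitem{CER93} J.~Clunie, A.~Eremenko, and J.~Rossi, \emph{On equilibrium points of logarithmic and Newtonian potentials}, J. London Math. Soc. (2) \textbf{47} (1993), 309--320.

\bibitem{ELR94} A.~Eremenko, J.~Langley, and J.~Rossi, \emph{On the zeros of meromorphic functions of the form $f(z)=\sum_{k=1}^\infty a_k/(z-z_k)$}, J. Anal. Math. \textbf{62} (1994), 271--286.

\bibitem{GO08} A.~A.~Goldberg and I.~V.~Ostrovskii, \emph{Value distribution of meromorphic functions}, Transl. Math. Monogr. 236, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Hi76} E.~Hille, \emph{Ordinary differential equations in the complex domain}, Wiley, New York, 1976.

\bibitem{Ke54} M.~V.~Keldysh, \emph{On series of rational fractions} (Russian), Dokl. Akad. Nauk SSSR \textbf{94} (1954), 377--380.

\bibitem{La93} I.~Laine, \emph{Nevanlinna theory and complex differential equations}, de Gruyter, Berlin, 1993.

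\bibitem{LR04} J.~K.~Langley and J.~Rossi, \emph{Meromorphic functions of the form $f(z)=\sum_{n=1}^\infty a_n/(z-z_n)$}, Rev. Mat. Iberoamericana \textbf{20} (2004), 285--314.

\bibitem{Ne70} R.~Nevanlinna, \emph{Analytic functions}, Springer, New York--Berlin, 1970.

\bibitem{Sh26} V.~Shemyakov, \emph{Second-order differential equations and sums of squares of Cauchy kernels with finitely many zeros}, preprint, 2026, arXiv:2606.16901.

\bibitem{To03} X.~Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. \textbf{190} (2003), 105--149.

\bibitem{To14} X.~Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progr. Math. 307, Birkh\"auser, Cham, 2014.

\bibitem{Wa44} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, Cambridge, 1944.

\end{thebibliography}

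\end{document}
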